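# Almost saturated orthogonal Latin hypercubes for every large admissible run size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m^*(n)$ be the largest number of columns of an orthogonal Latin hypercube with $n$ runs. Lin, Bingham, Sitter and Tang posed the problem of determining $m^*(n)$. They proved that $m^*(n)=1$ for $n\equiv2\pmod 4$, and that $m^*(n)\ge6$ for all other $n\ge16$. We prove that $m^*(n)=n-O(n^{23/25})$ for all $n\not\equiv 2\pmod 4$, which solves the problem asymptotically. We also show that second-order orthogonal Latin hypercubes with $n/2-O(n^{23/25})$ columns exist whenever $n$ is odd or divisible by 8. This too is asymptotically optimal.

## 1. Introduction

The *levels* for run size $n$ are the elements of
$$\Lambda=\{-\tfrac{n-1}2,-\tfrac{n-3}2,\dots,\tfrac{n-1}2\}.$$
Their sum of squares is $\lambda=n(n^2-1)/12$. A *Latin hypercube* is a matrix each of whose columns is an ordering of $\Lambda$. It is *orthogonal* if its columns are pairwise orthogonal. Thus $m^*(n)$ is the largest number of permutations of $\{1,\dots,n\}$ with pairwise correlation exactly zero. Every column is orthogonal to the all-ones vector, so $m^*(n)\le n-1$.

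### Previous results

Large orthogonal Latin hypercubes are known for special run sizes.

- Following Ye [21], Steinberg and Lin [15] obtained $n-\log_2n$ columns for $n=2^{2^k}$.
- Further algebraic families, chiefly of prime-power size, appear in [8, 11, 18].
- Sun, Liu and Lin [16, 17] obtained $2^c$ columns for $n\equiv0,1\pmod{2^{c+1}}$.

For general $n$, Lin, Bingham, Sitter and Tang [7] proved that $m^*(n)=1$ if $n\equiv 2\pmod 4$, and that $m^*(n)\ge 6$ for every other $n\ge16$. In certain residue classes they obtained 7, 12, 24 or 48 columns. They identified the determination of $m^*(n)$ as an important problem. Their theorem is still the general bound given in the surveys [9] and [2], the latter from 2025. I know of no better published bound valid for all large $n\not\equiv2\pmod4$.

### New results

**Theorem 1.** *For every large $n$ there is a Latin hypercube with $n$ runs and $n-O(n^{23/25})$ columns in which any two distinct columns have inner product $0$ if $n\not\equiv2\pmod4$, and $1/2$ if $n\equiv2\pmod 4$. In particular,*
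$$m^*(n)=n-O(n^{23/25})\qquad\text{for } n\not\equiv2\pmod4 .$$

When $n\equiv 2\pmod 4$, the value $1/2$ is the least possible absolute inner product (Lemma 4).

An orthogonal Latin hypercube is *second-order orthogonal* if the entrywise product of any three columns, distinct or not, sums to zero. Linear effects are then also uncorrelated with quadratic effects and two-factor interactions. This holds whenever the design is *mirror-symmetric*, meaning that its set of rows is closed under negation. A second-order orthogonal Latin hypercube has at most $\lfloor n/2\rfloor$ columns [16]. The bound is attained for $n=2^k$ and $2^k+1$ [16], and for certain other prime powers [20].

**Theorem 2.** *For every large $n$ that is odd or divisible by $8$, there is a mirror-symmetric orthogonal Latin hypercube with $n$ runs and $n/2-O(n^{23/25})$ columns. If $n$ is even and not divisible by $8$, a mirror-symmetric orthogonal Latin hypercube has at most two columns.*

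Section 7 shows that almost all two-dimensional projections of our designs are asymptotically uniform.

The results are asymptotic. They do not determine $m^*(n)$ exactly, and they do not improve the tables for small $n$.

### Method and credit

We first build a square *core* of order close to $n$ whose columns consist of distinct levels. In the orthogonal case of Theorem 1, its Gram matrix is exactly $\lambda I$ outside a small set of Fourier frequencies. We place the unused levels in extra rows that involve only those frequencies, with signs that make the total Gram matrix nearly correct. Finally, two *absorbers* remove the remaining error exactly. An absorber is a block of rows whose columns can be reordered to produce any small integral change in the off-diagonal Gram entries.

Young [22] recently constructed partial Hadamard matrices with $n-O(n^{3/4})$ rows. He too completes a core whose Gram matrix falls short in few directions, and he uses the anticommuting matrices that appear in our matrix $Y$. Here every level must occur exactly once in each column, which calls for a different core and for the absorbers.

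We also use binary expansions of levels as in [15], rank-one blocks as in Kharaghani [5], Hurwitz–Radon matrices as in the theory of orthogonal designs [4], Krivine's rounding [6], and the general idea of absorption [14].

## 2. Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm, $J$ for an all-ones matrix, and $\operatorname{off}(G)$ for $G$ with its diagonal set to zero. The notation $X\lesssim Y$ means $|X|\le Y(\log n)^{O(1)}$. All implied constants are absolute, and $n$ is always sufficiently large.

Let $\Lambda^+$ be the set of positive levels. A *signing* of $P\subseteq\Lambda^+$ is a set obtained by negating some elements of $P$. It is *even* if an even number of elements are negated.

We prove both theorems at once, using a parameter $\nu\in\{1,2\}$.

- A *2-design* is a Latin hypercube.
- A *1-design* is a matrix each of whose columns is an ordering of an even signing of $\Lambda^+$.

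The columns of a $\nu$-design have squared norm $\lambda_\nu=\nu\lambda/2$. Let $\theta$ be the fractional part of $\lambda_\nu$.

**Theorem 3.** *For $\nu\in\{1,2\}$ and all large $n$, there is a $\nu$-design $L$ with $\nu n/2-O(n^{23/25})$ columns such that*
$$L^TL=(\lambda_\nu-\theta)I+\theta J .$$

**Lemma 4.** *Let $u,v$ be either two orderings of the same set of levels, or orderings of two signings of one set $P$ whose numbers of negative elements have the same parity. Then $\langle u,v\rangle-\|u\|^2\in\mathbb Z$.*

*Proof.* All levels are congruent modulo 1, so $u-v$ is an integer vector. Negating a level $x$ changes a sum by $-2x$, and the parity of $2x$ is the same for all levels. Hence the coordinate sum of $u-v$ is even. So $\|u-v\|^2=2\|u\|^2-2\langle u,v\rangle$ is even. ∎

*Proof of Theorems 1 and 2 from Theorem 3.* For $\nu=2$ we have $\theta=1/2$ if $n\equiv2\pmod4$, and $\theta=0$ otherwise. This gives Theorem 1.

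For $\nu=1$ we have $\theta=0$ exactly when $n$ is odd or $8\mid n$. In that case, stack $L$, $-L$ and, if $n$ is odd, a zero row.

For the other $n$, choose one row from each opposite pair of rows of a mirror-symmetric Latin hypercube. Among any three columns of this half, two have numbers of negative entries of the same parity. By Lemma 4 their inner product lies in $\lambda_1+\mathbb Z$, so it is nonzero. ∎

We use four published facts.

**(F1)** For large $x$, the interval $[x-x^{0.525},x]$ contains a prime [1].

**(F2)** For every odd prime $\varpi$ there is a symmetric Hadamard matrix of order $2(\varpi+1)$ [10]. For $\varpi\equiv1\pmod 4$ this is Paley's second construction. For $\varpi\equiv3\pmod4$, write Paley's first construction with a back-circulant core, and take its Kronecker product with the symmetric Hadamard matrix of order 2.

**(F3)** Every nonnegative integer has the form $\gamma_0^2+\gamma_1^2+2\gamma_2^2+4\gamma_3^2$ with integers $\gamma_i\ge0$ [12, 3].

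**(F4)** Let $Z_i$ be independent, centred, symmetric $h\times h$ random matrices with $\|Z_i\|\le\alpha$ and $\|\sum\mathbb EZ_i^2\|\le v$. Then [19, Theorem 6.1.1]
$$\mathbb E\Big\|\sum Z_i\Big\|\le\sqrt{2v\log 2h}+\tfrac13\alpha\log2h .$$

**Lemma 5.** *Let $h\ge2$.*

*(a) Take a real matrix with $h$ columns, squared row norms at most $\alpha$, and squared column norms at most $\beta$. Multiply its entries by independent uniform signs, obtaining $B$. Then*
$$\mathbb E\|\operatorname{off}(B^TB)\|\le\sqrt{2\alpha\beta\log 2h}+\alpha\log2h.$$
*Changing signs within one row changes $B^TB$ by at most $\alpha$ in norm.*

*(b) Let $R\ge300h\log 2h$ be an integer. Let $F$ be a symmetric $h\times h$ matrix with zero diagonal and $\|F\|\le R/2$. Then some $B\in\{\pm1\}^{R\times h}$ satisfies $\|\operatorname{off}(B^TB)-F\|\le R/8$.*

*Proof.* (a) For a row $u^T$ of $B$, put $Z=\operatorname{off}(uu^T)$. This is centred, and it is a difference of two positive semidefinite matrices of norm at most $\alpha$. Also
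$$\mathbb EZ^2=\operatorname{diag}\big(u_j^2(\|u\|^2-u_j^2)\big).$$
So (F4) applies with $v=\alpha\beta$. The last assertion follows from $\|uu^T-u'u'^T\|\le\alpha$.

(b) Apply the sine function entrywise to $\pi F/(2R)$. The operator norm is submultiplicative for entrywise products, so the result has norm at most $\sinh(\pi/4)<1$. Adding $I$ therefore gives a correlation matrix. Let $u$ be the vector of signs of a centred Gaussian vector with this covariance.

For standard Gaussians with correlation $c$, the product of the signs has mean $(2/\pi)\arcsin c$. Hence $\mathbb Euu^T=I+F/R$. The matrix $Z=uu^T-I-F/R$ satisfies $\|Z\|\le h$ and $\|\mathbb EZ^2\|\le3h/2$. Take $R$ independent copies of $u^T$ as the rows of $B$. By (F4), the expected error is at most
$$\sqrt{3Rh\log 2h}+\tfrac13h\log 2h<R/8.\qquad∎$$

## 3. The absorber

**Lemma 6.** *Let $h$ be a sufficiently large multiple of $4$, and let $R=2^\ell\ge h^{9/8}$. Consider any $5\ell R$ consecutive positive levels, all at most $11\ell R$. They contain a set $P$, with even signings $P^{(1)},\dots,P^{(h)}$, that has the following property.*

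*For every symmetric integer $h\times h$ matrix $F$ with zero diagonal and $\|F\|\le R^3/8$, there is a matrix $X=X(F)$ whose $j$th column is an ordering of $P^{(j)}$ and which satisfies*
$$X^TX=\rho I+F,\qquad\rho=\sum_{x\in P}x^2 .$$

*Proof.* **Clusters.** From the given levels take $2(\ell+1)$ disjoint runs of $2R$ consecutive levels, and four further levels. The rows of $X$ are grouped into clusters of three kinds.

- *Pairs.* For each $k=0,\dots,\ell$, partition one run into $R$ pairs $\{c,c+2^k\}$. Each pair gives a cluster of two rows, in which every column receives that pair.
- *Triples.* For each $k=0,\dots,\ell$, choose in another run $h$ disjoint triples $T_{k,0},\dots,T_{k,h-1}$. The first has the form $\{c,c+1,c+2+2^k\}$, and the others have the form $\{c,c+1,c+2\}$. They fit because $3h+2^k\le2R$. For each $i=1,\dots,h$ there is a cluster $(k,i)$ of three rows, in which column $j$ receives $T_{k,(i-j)\bmod h}$.
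- *Singletons.* Each of the four further levels gives a cluster of one row.

Let $P$ be the set of levels used. Since $4\mid |P|$, the number $\rho$ is an integer.

For each cluster and column, a sign $\varepsilon$ multiplies the levels received. These signs determine the sets $P^{(j)}$. A second sign $\sigma$ determines the ordering, as follows. Put $f=(1,-2,1)$.

- In a pair cluster, use $\varepsilon(c+2^{k-1})(1,1)+\sigma2^{k-1}(1,-1)$.
- In cluster $(k,i)$, a column $j\le i$ uses $\varepsilon$ times the increasing ordering of its triple.
- In cluster $(k,i)$, a column $j>i$ uses $\varepsilon(c+\frac12,c+1,c+\frac32)+\sigma f/2$. For either $\sigma$, this is an ordering of $\varepsilon\{c,c+1,c+2\}$.

Split $\mathbb R^{|P|}$ orthogonally into three parts: the span of the vectors $(1,-1)$ of the pair clusters, the span of the vectors $f$ of the triple clusters, and the remainder. Accordingly,
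$$X^TX=G_{\rm pair}+G_{\rm tri}+G_{\rm fix}.$$
The matrix $G_{\rm fix}$ does not depend on the signs $\sigma$.

**Choosing the signs $\varepsilon$.** The remainder is spanned by the all-ones vectors of the clusters and the vectors $(-1,0,1)$ of the triple clusters. For each of these two families, the coordinates of the columns form a matrix with $O(\ell R)$ rows. Each entry of that matrix is its own sign $\varepsilon$ times a fixed number of size $O(\ell R)$.

Apply Lemma 5(a) to both matrices and add the expectations. Some choice of signs then gives
$$\|\operatorname{off}(G_{\rm fix})\|=O(\ell^3h^{1/2}R^{5/2})=o(R^3).$$
Adjust the signs in one singleton row so that every $P^{(j)}$ is even. The bound persists. These choices are independent of $F$.

**Approximate correction.** The residual $F-\operatorname{off}(G_{\rm fix})$ has norm at most $R^3/4=4^\ell R/4$. The pairs of difference $2^k$ contribute $2^{2k-1}B_k^TB_k$ to $G_{\rm pair}$, where $B_k$ is the $R\times h$ matrix of their signs $\sigma$.

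Suppose the current residual has norm at most $4^kR/4$. By Lemma 5(b), we can choose $B_k$ so that subtracting $2^{2k-1}\operatorname{off}(B_k^TB_k)$ leaves a residual of norm at most $4^{k-1}R/4$. Do this for $k=\ell,\ell-1,\dots,0$. The final residual $F'$ has norm, and hence entries, of absolute value at most $R/16$.

**Exact correction.** In cluster $(k,i)$, the inner product of column $j$ with $f$ is $0$ for $j<i$, is $\varepsilon_{k,i}2^k$ for $j=i$, and is $3\sigma_{k,i,j}$ for $j>i$. Here $\varepsilon_{k,i}$ is the sign of column $i$ in that cluster. Since $\|f\|^2=6$, for $i<j$ we have
$$G_{\rm tri}(i,j)=\sum_{k=0}^{\ell}2^{k-1}\varepsilon_{k,i}\sigma_{k,i,j}+\frac32\sum_{i'<i}\sum_{k=0}^\ell\sigma_{k,i',i}\sigma_{k,i',j}.$$

Choose the signs $\sigma_{k,i,j}$ in increasing order of $i$. At stage $i$ the second term is already determined, and its absolute value is at most $\frac32h(\ell+1)\le R/2$. For each $j$ separately, the first term can take any of the values
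$$-R+\tfrac12,\ -R+\tfrac32,\ \dots,\ R-\tfrac12.$$
So we can arrange that $|G_{\rm tri}(i,j)-F'(i,j)|\le\frac12$.

Every off-diagonal entry of $X^TX$ is now within $\frac12$ of the corresponding entry of $F$. By Lemma 4 it is an integer, so the two are equal. The diagonal entries equal $\rho$. ∎

## 4. Parameters and weights

Fix $\nu$. Let $q=2^d$ satisfy $q^5\le n<32q^5$, and put $s=2d$ and $\kappa=q^2=2^s$. Choose an odd prime $\varpi$ such that, with
$$t=16(\varpi+1),\qquad N=q^4t,\qquad n_1=2N/\nu,\qquad r=n-n_1,$$
we have $q^{4.6}\le r\le2q^{4.6}$. This confines $\varpi$ to an interval of length $\asymp q^{0.6}$ at height $\asymp q$, so (F1) provides such a prime.

The design will have $N=\nu n/2-O(n^{23/25})$ columns. Put
$$K=\kappa t,\qquad h=qK,\qquad p=2(q-1)^2t/\nu .$$
Then
$$t\asymp q,\qquad K\asymp p\asymp q^3,\qquad h\asymp q^4,\qquad N=\kappa K\asymp q^5,\qquad\lambda_\nu\asymp q^{15}.$$

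**Lemma 7.** *There are positive numbers $w_1,\dots,w_s$ with the following properties.*

*(i) The $p\kappa$ numbers*
$$u\pm w_1\pm\dots\pm w_s,\qquad u\in\{\pm\tfrac12,\pm\tfrac32,\dots,\pm\tfrac{p-1}2\},$$
*are distinct levels. Each has absolute value at least $r/5$ and has the sign of its term $\pm w_s$.*

*(ii) Put $\mu=N\sum w_i^2$. Then $\delta=\lambda_\nu-\theta-\mu$ is a nonnegative integer, and $\delta=O(q^{7.5})$.*

*(iii) $\sum_i|w_i-2^{i-2}p|=O(r)$.*

*Proof.* Put
$$n_0=p\kappa=n_1(1-1/q)^2,\qquad k=n_1-n_0\asymp q^4,\qquad v=\lceil\sqrt n\,\rceil.$$
For real $\alpha\ge0$ and an integer $0\le j\le v$, set $w_i=2^{i-2}p$ for $i\le s-3$, and
$$w_{s-2}=\frac{n_0}{16}+2j,\qquad w_{s-1}=\frac{n_0}8+3v-j,\qquad w_s=\frac{n_0}4+\alpha .$$
Write $Q(\alpha,j)=\sum w_i^2$, which is increasing in $\alpha$. Expanding gives
$$Q(\alpha,j)=Q(\alpha,0)-6vj+5j^2,\qquad 12Q(\alpha,j)=\varphi(\alpha)+O(q^{7.5}),$$
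where $\varphi(\alpha)=n_0^2+6\alpha n_0+12\alpha^2$. Our target for $Q$ is $T=(\lambda_\nu-\theta)/N$, which satisfies $12T=n^3/n_1+O(1)$.

Since $n^3/n_1\ge n_1^2+3rn_1+3r^2$, we have
$$\varphi(r/4)\le n^3/n_1-rn_1.$$
At $\alpha^*=(n-n_0)/2=(r+k)/2$ we have
$$\varphi(\alpha^*)=\frac{n^3-(r+k)^3}{n_0}\ge\frac{n^3}{n_1}+nk-O(q^{8.8}).$$
Here $nk\asymp q^9$. Also $\varphi'\le7n$ on $[0,\alpha^*]$.

Let $\alpha$ be the largest nonnegative element of $n/2+\mathbb Z$ with $Q(\alpha,v)\le T$. The preceding estimates show that it exists and that
$$r/4-1\le\alpha\le\alpha^*-k/10 .$$
Because $v^2\ge 2w_s+1$,
$$Q(\alpha,0)=Q(\alpha,v)+v^2\ge Q(\alpha+1,v)>T.$$
Take the least $j$ with $Q(\alpha,j)\le T$. Consecutive values of $Q(\alpha,\cdot)$ differ by at most $6v$, so $0\le\delta\le6vN$. Since $2w_i\in\mathbb Z$ and $4\mid N$, the number $\delta$ is an integer. This proves (ii), and (iii) is immediate.

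Since $3v-j\ge2j$ and $\alpha\ge4v$, each $w_i$ is at least $p/2+\sum_{l<i}w_l$. So different sums $\sum\pm w_i$ differ by at least $p$, and the numbers in (i) are distinct. They are congruent to $\alpha+\frac12\equiv\frac{n+1}2$ modulo 1. Those containing $+w_s$ lie in
$$\big[\alpha-4v+\tfrac12,\ \tfrac{n_0}2+\alpha+4v-\tfrac12\big]\subseteq\big[\tfrac r5,\tfrac{n-1}2\big].$$
The others are their negatives. This proves (i). ∎

## 5. The core

### Frequencies

Let $\mathbb G=\mathbb F_q\times\mathbb F_q$, a ring with $\kappa$ elements. Its non-units form the set
$$\mathbb G_0=\mathbb G_1\cup\mathbb G_2,\qquad \mathbb G_1=\mathbb F_q\times\{0\},\qquad \mathbb G_2=\{0\}\times\mathbb F_q,$$
of size $2q-1$. For $g\in\mathbb G$ define the vector $\chi_g$ and the matrix $\Pi_g$ by
$$\chi_g(a)=(-1)^{\operatorname{Tr}(g_1a_1+g_2a_2)},\qquad\Pi_g=\chi_g\chi_g^T/\kappa .$$
The $\Pi_g$ are mutually orthogonal projections with sum $I$.

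Let $\omega\in\mathbb G$ have as its coordinates two non-conjugate elements of degree $d$ over $\mathbb F_2$. Then $\omega$ is a unit whose minimal polynomial over $\mathbb F_2$ has degree $s$. Hence any $s$ consecutive powers of $\omega$ form an $\mathbb F_2$-basis of $\mathbb G$, and they remain a basis after multiplication by a unit.

Put $\Xi=\mathbb G\times[t/8]\times[8]$, so that $|\Xi|=K$. The columns of the design are indexed by $(y,b)\in\Xi\times\mathbb G$.

**Proposition 8.** *There are a set $\Omega\subseteq\Lambda^+$ and a matrix $L_0$ with these $N$ columns such that:*

*(i) Every element of $\Omega$ is either $O(q^4)$ or at least $r/5$.*

*(ii) If $\nu=1$, each column is an ordering of an even signing of $\Omega$. If $\nu=2$, each column is an ordering of $\Omega\cup(-\Omega)\cup(\Lambda\cap\{0\})$.*

*(iii) There are symmetric $K\times K$ matrices $E_g$, with $\|E_0\|\lesssim q^{14.5}$ and $\|E_g\|=O(q^{12})$ for $g\ne0$, such that*
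$$L_0^TL_0=(\lambda_\nu-\theta)I+\sum_{g\in\mathbb G_0}(E_g-\mu I)\otimes\Pi_g. \tag{1}$$

*Proof.* We construct a square matrix $M=M_0+S+W$, with rows indexed by $(x,a)\in\Xi\times\mathbb G$, and then append a few rows.

Regard $M$ as an array of $\kappa\times\kappa$ blocks indexed by $(x,y)$. For $x=(\xi,z,c)$ and $y=(\eta,z',c')$, call the position $(x,y)$

- *main* if $\xi+\eta$ is a unit;
- *special* if $\xi=\eta$ and $z=z'$;
- *central* otherwise.

Each row and each column of the array has $\nu p/2$ main positions, 8 special positions, and $(2q-1)t-8=O(q^2)$ central positions.

**Step 1: the sparse term $S$.** The matrices
$$H=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\Theta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
anticommute. Using (F3), write $\delta=\gamma_0^2+\gamma_1^2+2\gamma_2^2+4\gamma_3^2$, and put
$$Y=\gamma_0I_8+\gamma_1\,I_2\otimes I_2\otimes\Theta+\gamma_2\,I_2\otimes\Theta\otimes H+\gamma_3\,\Theta\otimes H\otimes H .$$
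The last three summands are skew. They anticommute with one another and with $H^{\otimes3}$. Therefore
$$Y^TY=\delta I,\qquad H^{\otimes3}Y=Y^TH^{\otimes3}.$$
In every column of $Y$, the absolute values of the entries are, in some order,
$$\gamma_0,\gamma_1,\gamma_2,\gamma_2,\gamma_3,\gamma_3,\gamma_3,\gamma_3. \tag{2}$$

By (F2) there is a symmetric Hadamard matrix $A'$ of order $t/8$. Put $A=A'\otimes H^{\otimes3}$ and $\widehat Y=I_{t/8}\otimes Y$. Then
$$A=A^T,\qquad A^2=tI,\qquad A\widehat Y=\widehat Y^TA.$$
Define $S=I_\kappa\otimes\widehat Y\otimes I_\kappa$. It vanishes outside the special blocks, and $S^TS=\delta I$.

**Step 2: the main term $M_0$.** For a unit $g$, identify $\mathbb G$ with $\mathbb F_2^s$ using the basis $g\omega,\dots,g\omega^s$. In these coordinates let
$$\Gamma_{g,i}=\operatorname{diag}(1,-1)^{\otimes(i-1)}\otimes\Theta\otimes I_2^{\otimes(s-i)}\qquad(1\le i\le s).$$
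For fixed $g$ these are skew, pairwise anticommuting signed permutation matrices. Moreover, $\Gamma_{g,i}(\xi,\eta)\neq0$ exactly when $\xi+\eta=g\omega^i$. Thus $C_g=\sum_iw_i\Gamma_{g,i}$ is skew and satisfies $C_g^TC_g=(\sum w_i^2)I$. Define
$$M_0=\kappa\sum_{g\notin\mathbb G_0}C_g\otimes A\otimes\Pi_g .$$
Since $\kappa^2t=N$ and $C_g^T\otimes A\widehat Y+C_g\otimes\widehat Y^TA=0$, we obtain
$$M_0^TM_0=\mu\sum_{g\notin\mathbb G_0}I_K\otimes\Pi_g,\qquad M_0^TS+S^TM_0=0. \tag{3}$$

The matrix $M_0$ vanishes outside the main blocks. In a main block, its $(a,b)$ entry is
$$A\big((z,c),(z',c')\big)\sum_{i=1}^sw_i\,\Gamma_{g^{(i)},i}(\xi,\eta)\,\chi_{g^{(i)}}(a+b),\qquad g^{(i)}=(\xi+\eta)\omega^{-i}. \tag{4}$$
The $g^{(i)}$ form a basis of $\mathbb G$. Hence each column of the block contains each of the $\kappa$ sums $\sum\pm w_i$ exactly once.

**Step 3: the offsets $W$.** Choose a bijection $\psi_0:\mathbb F_q\to\{0,\dots,q-1\}$ with $\psi_0(0)=q-1$. Then
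$$\psi(a)=q\psi_0(a_1)+\psi_0(a_2)$$
is a bijection $\mathbb G\to\{0,\dots,\kappa-1\}$ with $\psi(0)=\kappa-1$. It is a sum of functions of one coordinate. So the matrix $\Psi(a,b)=\psi(a+b)$ is a linear combination of the $\Pi_g$ with $g\in\mathbb G_0$. Also $\|\Psi\|\le\kappa^2$.

We put
$$W=U\otimes J_\kappa+V\otimes\Psi,$$
where the $K\times K$ matrices $U$ and $V$ are defined next. Let $c_*=\min\Lambda^+$ and $D=\kappa+\lceil\sqrt\delta\,\rceil=O(q^{3.75})$.

*Special positions.* For each $y$, number its eight special positions so that the corresponding entries of $Y$ have the absolute values (2), in that order. At the $l$th position let $V(x,y)$ be the sign of that entry of $Y$, taken to be $+1$ for a zero entry. Let
$$U(x,y)=V(x,y)\big(c_*+(l-1)D\big).$$

*Other positions.* Divide $\Xi$ into *bundles* of $\nu$ elements by cutting the last coordinate $[8]$ into consecutive groups. For fixed $y$, all positions in a bundle are of the same kind. For each $y$, assign

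- the numbers $\frac12,\frac32,\dots,\frac{p-1}2$ bijectively to the $p/2$ main bundles;
- the numbers $c_*+8D+j\kappa$, for $j=0,1,\dots$, successively to the central bundles;
- zero to the special bundles.

This gives a $(K/\nu)\times K$ matrix whose squared row and column norms are
$$O(q^3\cdot q^6+q^2\cdot q^8)=O(q^{10}).$$
By Lemma 5(a), we can change the signs of its entries to get a matrix $B$ with $\|B\|\lesssim q^5$.

Let $\mathbf e=(1)$ if $\nu=1$, and $\mathbf e=(1,-1)^T$ if $\nu=2$. At non-special positions put $U=B\otimes\mathbf e$. Put $V=\operatorname{sgn}U$ at central positions and $V=0$ at main positions.

The special positions contribute $O(D)$ to the norm of $U$, so $\|U\|\lesssim q^5$. The matrix $V$ has $O(q^2)$ nonzero entries in each row and column, so $\|V\|=O(q^2)$. Since $J_\kappa=\kappa\Pi_0$, it follows that
$$W=\sum_{g\in\mathbb G_0}W_g\otimes\Pi_g,\qquad\|W_0\|\lesssim q^7,\qquad\|W_g\|=O(q^6)\quad(g\ne0). \tag{5}$$

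**Step 4: the entries of $M$.** Fix a column $(y,b)$.

- A main block contains the numbers $U(x,y)\pm w_1\pm\dots\pm w_s$. Negating $U(x,y)$ negates this set. By Lemma 7 these numbers are levels, and exactly $\kappa/2$ of them are negative.
- A central block contains, with a common sign, the $\kappa$ consecutive levels starting at $c_*+8D+j\kappa$.
- The $l$th special block contains, with a common sign, the levels
$$c_*+(l-1)D+\{0,1,\dots,\kappa-2,\ \kappa-1+\gamma\},$$
where $\gamma\le\sqrt\delta$ is the $l$th term of (2). Indeed, $S$ affects only the entry $a=b$. That entry has the largest absolute value, and $S$ moves it away from zero.

The sets of absolute values coming from different main bundles, central bundles and special blocks are pairwise disjoint. Their union $\Omega$ does not depend on the column, and it satisfies (i).

If $\nu=1$, every block contributes an even number of negative entries. So $L_0=M$ satisfies (ii). In this case let $Z$ be the empty matrix.

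If $\nu=2$, every main or central bundle contains both signs of each of its absolute values. Let $Z$ have $8\kappa$ rows, with column $(y,b)$ listing in increasing order the negatives of the entries of that column in the special blocks. If $n$ is odd, add a zero row to $Z$. Stacking $M$ and $Z$ gives a matrix $L_0$ satisfying (ii).

Column $(y,b)$ of $Z$ depends only on $y$. So $Z^TZ$ has the form $Z'\otimes\Pi_0$, and the Frobenius norm gives
$$\|Z'\|=O(N\kappa D^2)=O(q^{14.5}).$$

**Step 5: the Gram matrix.** The matrices $M_0$ and $W$ involve disjoint sets of projections $\Pi_g$, so $M_0^TW=0$. By (3),
$$L_0^TL_0=(\mu+\delta)I-\mu\sum_{g\in\mathbb G_0}I_K\otimes\Pi_g+\big(W^TW+W^TS+S^TW+Z^TZ\big).$$
The matrix $S$ acts as the identity on the last tensor factor, and $\|S\|=O(q^{3.75})$. By (5), the bracket therefore equals $\sum_{g\in\mathbb G_0}E_g\otimes\Pi_g$, with the stated bounds on $E_g$. Finally, $\mu+\delta=\lambda_\nu-\theta$. ∎

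## 6. Proof of Theorem 3

### Step 1: installing two absorbers

Let $R=2^\ell$ be the largest power of 2 with $100\ell R\le q^{4.6}$. Then
$$R\asymp q^{4.6}/\log q,\qquad R\ge h^{9/8},\qquad r/5\ge20\ell R.$$
By Proposition 8(i), no level in $(\ell R,12\ell R]$ belongs to $\Omega$.

Apply Lemma 6 to the levels in $(\ell R,6\ell R]$ and to those in $(6\ell R,11\ell R]$. For $i=1,2$ we obtain a set $P_i$, matrices $X_i(F)$, and a number
$$\rho_i=\sum_{x\in P_i}x^2\lesssim q^{13.8}.$$

Index the $h$ columns of $X_i(F)$ by $\Xi\times\mathbb F_q$. Let $\widehat X_i(F)$ be the matrix whose column $(y,b)$ is column $(y,b_i)$ of $X_i(F)$.

Append $\widehat X_1(0)$ and $\widehat X_2(0)$ to $L_0$. If $\nu=2$, append their negatives as well. The $(b,b')$ entry of $q\sum_{g\in\mathbb G_i}\Pi_g$ is 1 if $b_i=b_i'$ and 0 otherwise. Hence the appended rows have Gram matrix
$$\sum_{i=1}^2\nu q\rho_i\sum_{g\in\mathbb G_i}I_K\otimes\Pi_g. \tag{6}$$

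### Step 2: distributing the remaining levels

Let $\mathcal L=\Lambda^+\setminus(\Omega\cup P_1\cup P_2)$. For $P\subseteq\Lambda^+$ and $g\in\mathbb G_0$, put
$$\operatorname{wt}(P)=\nu\kappa\sum_{x\in P}x^2,\qquad\tau_g=\mu-\nu q\sum_{i\in\{1,2\}:\,g\in\mathbb G_i}\rho_i.$$
Each $\tau_g$ equals $(1-o(1))\mu\asymp q^{15}$.

A diagonal entry of (1) gives
$$\operatorname{wt}(\Omega)=\kappa(\lambda_\nu-\theta)-(2q-1)\mu+\sum_{g\in\mathbb G_0}E_g(y,y).$$
Since $\operatorname{wt}(\Lambda^+)=\kappa\lambda_\nu$, it follows that
$$\operatorname{wt}(\mathcal L)-\sum_{g\in\mathbb G_0}\tau_g=\kappa\theta-\sum_{g\in\mathbb G_0}E_g(y,y)\lesssim q^{14.5}. \tag{7}$$

Partition $\mathcal L$ into sets $\mathcal L_g$, $g\in\mathbb G_0$, as follows.

1. Give each $\mathcal L_g$ a set of $2\lfloor R/(4q)\rfloor$ levels from $(11\ell R,12\ell R]$. Each such set has weight $\lesssim q^{14.8}$, which is $o(\tau_g)$.
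2. For each $g\ne0$ in turn, add unused levels two at a time until the weight of $\mathcal L_g$ first reaches $\tau_g$. Two levels weigh $O(q^{12})$. By (7), unused levels of total weight at least $\tau_0/2$ remain throughout.
3. Put all remaining levels in $\mathcal L_0$.

Then $|\mathcal L_g|\ge R/(3q)$ for all $g$, and $|\mathcal L_g|$ is even for $g\neq0$. Moreover,
$$\operatorname{wt}(\mathcal L_g)-\tau_g=O(q^{12})\quad(g\ne0),\qquad\operatorname{wt}(\mathcal L_0)-\tau_0\lesssim q^{14.5}. \tag{8}$$

### Step 3: arranging the remaining levels

For each $g\in\mathbb G_0$, build a $|\mathcal L_g|\times K$ matrix whose columns are orderings of $\mathcal L_g$, one column at a time. In each new column, give larger levels to rows whose current squared norms are smaller.

By induction, any two squared row norms differ by at most $n^2$. Indeed, each new difference is obtained by subtracting two numbers in $[0,n^2]$. The squared column norms are $O(q^{13})$ by (8). So the squared row norms are at most
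$$O(Kq^{13}/|\mathcal L_g|)+n^2\lesssim q^{12.4}.$$

Choose signs by Lemma 5(a). Then adjust the signs in one row so that every column has an even number of negative entries. The resulting matrix $B_g$ satisfies
$$\|\operatorname{off}(B_g^TB_g)\|\lesssim q^{12.7}. \tag{9}$$
Append the rows $\mathbf e\otimes B_g\otimes\chi_g^T$. Their Gram matrix is
$$\nu\kappa\,B_g^TB_g\otimes\Pi_g. \tag{10}$$

If $\nu=2$, each column of these rows is an ordering of $\mathcal L_g\cup(-\mathcal L_g)$. If $\nu=1$, each column is an ordering of an even signing of $\mathcal L_g$, because either $\chi_g\equiv1$ or $|\mathcal L_g|$ is even.

All levels have now been used, so the assembled matrix $L'$ is a $\nu$-design.

### Step 4: removing the error

Put
$$\Phi=(\lambda_\nu-\theta)I+\theta J-L'^TL'.$$
By Lemma 4, $\Phi$ is a symmetric integer matrix with zero diagonal. By (1), (6) and (10),
$$\Phi=\sum_{g\in\mathbb G_0}\Phi_g\otimes\Pi_g,\qquad\Phi_g=\tau_gI-\nu\kappa B_g^TB_g-E_g+\mathbf 1_{g=0}\,\theta\kappa J_K .$$
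The diagonal entries of $\nu\kappa B_g^TB_g$ equal $\operatorname{wt}(\mathcal L_g)$. So (8), (9) and Proposition 8 give
$$\|\Phi_g\|\lesssim q^{14.7}\quad\text{for all }g,\qquad\Phi_g(y,y)=O(q^{12})\quad\text{for }g\ne0. \tag{11}$$

Say that an $N\times N$ matrix has *type $i$* if its $((y,b),(y',b'))$ entry depends only on $(y,b_i)$ and $(y',b_i')$. Such a matrix is the lift of an $h\times h$ matrix $F$. After reordering the indices it equals $F\otimes J_q$, so its norm is $q\|F\|$.

Write $\Phi=\Phi'+\Phi''$, where
$$\Phi'=\sum_{g\in\mathbb G_1\setminus\{0\}}\Phi_g\otimes\Pi_g,\qquad\Phi''=\sum_{g\in\mathbb G_2}\Phi_g\otimes\Pi_g .$$
These matrices are symmetric, have types 1 and 2 respectively, and have norms $\lesssim q^{14.7}$. We adjust them so that each is integral with zero diagonal.

Since $\Phi$ is integral, $\Phi'$ modulo 1 has both types. It therefore depends only on $(y,y')$. For $y\ne y'$, let $\Delta(y,y')\in[0,1)$ be this fractional part. For $y=y'$, put
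$$\Delta(y,y)=\Phi'\big((y,b),(y,b)\big)=\frac1\kappa\sum_{g\in\mathbb G_1\setminus\{0\}}\Phi_g(y,y)=O(q^{11}),$$
where the estimate comes from (11). Then $\Delta$ is symmetric, and $\Delta\otimes J_\kappa$ has both types and norm $O(q^{13})$.

It follows that
$$\Phi'-\Delta\otimes J_\kappa\qquad\text{and}\qquad\Phi''+\Delta\otimes J_\kappa$$
are symmetric integer matrices with zero diagonal, of types 1 and 2, whose sum is $\Phi$. They are the lifts of symmetric integer $h\times h$ matrices $F_1,F_2$ with zero diagonal and
$$\|F_i\|\lesssim q^{13.7}.$$

Since $R^3\asymp q^{13.8}/\log^3q$, we have $\|F_i\|\le R^3/8$. So Lemma 6 applies. In $L'$, replace $\widehat X_i(0)$ by $\widehat X_i(F_i)$ for $i=1,2$, leaving the negative copies unchanged if $\nu=2$.

This only reorders entries within columns, so the result $L$ is again a $\nu$-design. The replacement adds exactly $\Phi$ to the Gram matrix. Hence
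$$L^TL=(\lambda_\nu-\theta)I+\theta J.\qquad∎$$

## 7. Two-dimensional projections

Orthogonality is often sought as a step towards space-filling [7, Section 5]. For two columns $u,v$ of a Latin hypercube, consider the $n$ points $(u_i/n,v_i/n)$. Their *discrepancy* is the supremum, over axis-parallel rectangles in $[-\frac12,\frac12]^2$, of the absolute difference between the area and the proportion of points contained.

**Proposition 9.** *In the Latin hypercubes constructed for Theorems 1 and 2, the columns fall into classes of size $O(n^{1/5})$ such that any two columns from different classes have discrepancy $O(n^{-2/25})$.*

*Proof.* Classify the column $((\eta,z,c),b)$ by the pair $(\eta,b)$. Each class has $t$ columns. Take two columns with $(\eta,b)\ne(\eta',b')$.

All but a proportion $O(q^{-2/5})$ of the rows of $L$ are rows $(x,a)$ of $M$ that lie in main blocks for both columns. We consider only these rows. Adding the negatives of the rows, as in Theorem 2, does not affect the bound.

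Choose $j$ with $2^j\asymp q^{2/5}$. By (4) and Lemma 7(iii), the entry of the first column, divided by $n$, is
$$\sum_{i>s-j}\varepsilon_i2^{i-s-2}+O(q^{-2/5}),$$
where $\varepsilon_i$ is the sign attached to $w_i$. These sums are the midpoints of $2^j$ equal subintervals of $[-\frac12,\frac12]$. Define $\varepsilon_i'$ in the same way for the second column. It suffices to show that the $2j$ signs $\varepsilon_i,\varepsilon_i'$ are jointly uniform, up to total variation distance $O(1/q)$.

Let $\mathcal T$ be the $\mathbb F_2$-span of the $\omega^{-i}$ with $s-j<i\le s$. Both coordinates of $\omega$ have degree $d\ge j$, so every nonzero element of $\mathcal T$ is a unit. Write $\xi$ for the first coordinate of $x$.

Suppose $\eta\ne\eta'$. The $2j$ frequencies in (4) are linearly independent unless
$$(\xi+\eta)\zeta=(\xi+\eta')\zeta'$$
for some nonzero $\zeta,\zeta'\in\mathcal T$. This equation forces $\zeta\ne\zeta'$. Then $\zeta+\zeta'$ is a unit, and the equation determines $\xi$. So, except for at most $4^j$ of the $q^2$ values of $\xi$, the signs are exactly uniform as $a$ varies.

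Suppose instead that $\eta=\eta'$ and $b\ne b'$. For fixed $x$, the signs $\varepsilon_i$ are uniform as $a$ varies, and
$$\varepsilon_i\varepsilon_i'=\pm\chi_{\xi+\eta}\big(\omega^{-i}(b+b')\big),$$
where the leading sign is independent of $i$, $\xi$ and $a$. The $j$ elements $\omega^{-i}(b+b')$ are linearly independent. So the right-hand sides are jointly uniform as $\xi+\eta$ ranges over $\mathbb G$. Restricting $\xi+\eta$ to units changes this distribution by $O(1/q)$. ∎

## 8. An open problem

The exponent $23/25$ has not been optimized. The only upper bound used here is $m^*(n)\le n-1$, and the designs of Steinberg and Lin show that the deficiency $n-m^*(n)$ is at most $\log_2n$ for infinitely many $n$. Is the deficiency bounded over all $n\not\equiv2\pmod4$?
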